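\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\dpiv}{\mathbin{\bar{*}}}

\title{The number of vf-safe delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A delta-matroid is vf-safe if it remains a delta-matroid under all
  twists and loop complementations.  The standard examples come from
  ribbon graphs and from matrices over $\GF(2)$ and $\GF(4)$, but the
  definition asks for no representation, and the number of all
  delta-matroids grows doubly exponentially.  We prove that there are
  only $2^{n^{O(1)}}$ vf-safe delta-matroids on an $n$-element set.
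  Indeed, each is determined by the sizes of the smallest feasible
  sets in polynomially many of its twisted duals.  The bound is not
  explained by Hermitian representability over $\GF(4)$, as an example
  from the ternary Golay code shows.  It follows that $q=3$ is the
  only $q\geq 2$ for which the number of tight $q$-matroids is not
  doubly exponential.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be a finite set and let $\mathcal F$ be a collection of
subsets of $E$, called \emph{feasible sets}.  The pair
$S=(E,\mathcal F)$ is a \emph{set system}, and it is \emph{proper} if
some set is feasible.  Following Bouchet~\cite{Bou87}, a proper set
system is a \emph{delta-matroid} if, whenever $X$ and $Y$ are feasible
and $u\in X\triangle Y$, some $v\in X\triangle Y$, possibly $u$, makes
$X\triangle\{u,v\}$ feasible.  The delta-matroids whose feasible sets
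all have the same size are the matroids, described by their bases.
Those whose feasible sets have sizes of the same parity are called
\emph{even}.

Each element $e$ gives two operations on set systems.  The
\emph{twist} $S*e$ replaces every feasible set $X$ by
$X\triangle\{e\}$.  The \emph{loop complementation} $S+e$, due to
Brijder and Hoogeboom~\cite{BHgroup}, changes the feasibility of
$X\cup\{e\}$ for every feasible set $X$ that avoids $e$.  Operations
on different elements commute, so $S*A$ and $S+A$ make sense for
$A\subseteq E$.  The set systems that can be reached from $S$ by these
operations are its \emph{twisted duals}.  A delta-matroid is
\emph{vf-safe} if it has only delta-matroids as twisted
duals~\cite{BHnull}.  This is the class in which the duality theory of
embedded graphs can be carried out in full~\cite{CMNR}, and it is
equivalent to Bouchet's class of tight $3$-matroids~\cite{BHinter}.

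The main source of examples is linear algebra.  For a square matrix
$A$ with rows and columns indexed by $E$, let $D(A)$ be the set system
whose feasible sets index the non-singular principal submatrices.
Call a set system \emph{Hermitian} if it is a twist of $D(A)$ for a
Hermitian matrix $A$ over $\GF(4)$.  Brijder and
Hoogeboom~\cite{BHquat} proved that Hermitian set systems are vf-safe
delta-matroids.  They include the delta-matroids of ribbon graphs, the
binary delta-matroids and the quaternary matroids.  From the other
side, Bonin, Chun and Noble~\cite{BCN} showed that, up to twisted
duality, a single set system on three elements is the only excluded
$3$-minor for the vf-safe delta-matroids.

Neither result says how large the class is.  In matroid theory,
classes defined by matrices tend to be tiny and classes defined by
exchange axioms enormous.  Nelson~\cite{Nelson} showed that, for
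$n\geq12$, at most $2^{n^3/4}$ matroids on $n$ elements are
representable.  Funk, Mayhew and Noble~\cite{FMN} showed that there
are at least $2^{2^{n-1}}$ delta-matroids and at least
$2^{2^{n-1}/n}$ even ones.  Vf-safety is defined by exchange axioms
alone, and we know of no earlier upper bound for it that is better
than doubly exponential.

Our main result, Theorem~\ref{thm:count}, puts the vf-safe
delta-matroids on the side of the algebraic classes.  If $v_n$ is the
number of them on $\{1,\ldots,n\}$, then
\[
  2^{\,n^2-O(n\log n)}\leq v_n\leq 2^{\,n^{O(1)}}.
\]
The upper bound comes from Theorem~\ref{thm:determine}, which implies
that a vf-safe delta-matroid is determined by polynomially many
integers, each the size of a smallest feasible set in a twisted dual.
The exponent that we obtain involves Ramsey numbers and is very large;
we do not determine the true exponent.  In the final section we show
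that the bound cannot be proved by finding Hermitian representations,
and we draw consequences for multimatroids and for oracle algorithms.

\section{Background}\label{sec:background}

We work with functions on $\Omega=\{0,1,2\}^E$, and we call the
elements of $E$ \emph{coordinates}.  A \emph{face} is a subset of
$\Omega$ obtained by prescribing the values of some coordinates; the
other coordinates are \emph{free}.  A \emph{line} is a face with one
free coordinate.  A \emph{pin} of a face $F$ is a pair $(e,a)$, where
$e$ is free in $F$ and $a\in\{0,1,2\}$.  Sets of pins always have
distinct coordinates.  For such a set $R$, let $F_R$ be the face of
all $x\in F$ with $x_e=a$ for every $(e,a)\in R$.  Permuting the three
values of a coordinate is a symmetry of the notions in this section,
and we call this \emph{relabelling}.

A function $f\colon F\to\mathbb Q$ is \emph{balanced} if it sums to
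zero on every line in $F$.  If $x\in F$ and $Y$ is a set of free
coordinates, then induction on $|Y|$ gives
\begin{equation}\label{eq:sum}
  f(x)=(-1)^{|Y|}\sum_{x'}f(x'),
\end{equation}
where $x'$ runs over the $2^{|Y|}$ points that differ from $x$ in
every coordinate of $Y$ and in no other.  So if we select two values
for each free coordinate, then $f$ is determined by its values on the
resulting cube.  We say that $f$ \emph{vanishes at} the pin $(e,a)$ if
it is zero on $F_{\{(e,a)\}}$.  In that case, exchanging the other two
values of $e$ negates $f$.

A balanced function is \emph{tight} if all of its values lie in
$\{(-2)^j:j\in\mathbb Z\}$.  If three such numbers sum to zero, then
the least exponent occurs exactly twice, so they are $c$, $c$ and
$-2c$ for some $c$.  In particular, changing one coordinate changes
the absolute value of a tight function by a factor of at most two.

For a proper set system $S$, let $d(S)$ be the size of a smallest
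feasible set, and write $S\dpiv A$ for $((S+A)*A)+A$.  The next result
is due to Brijder and Hoogeboom~\cite[Theorem~5.5]{BHnull}.

\begin{theorem}\label{thm:BH}
  If $D$ is a delta-matroid and $e$ is an element, then two of
  $d(D)$, $d(D*e)$ and $d(D\dpiv e)$ are equal and the third is larger
  by one.
\end{theorem}

Given a vf-safe delta-matroid $D$ on $E$ and a point $x\in\Omega$, put
$X_i=\{e:x_e=i\}$ and
\[
  \nu_D(x)=d\bigl((D*X_1)\dpiv X_2\bigr),\qquad
  g_D(x)=(-2)^{\nu_D(x)}.
\]

\begin{lemma}\label{lem:encode}
  The function $g_D$ is tight, and it determines $D$.
\end{lemma}

\begin{proof}
  The three points of a line with free coordinate $e$ correspond to
  $D'$, $D'*e$ and $D'\dpiv e$ for a twisted dual $D'$ of $D$.  As
  $D'$ is a delta-matroid, Theorem~\ref{thm:BH} shows that $g_D$ is
  balanced.  A set is feasible in $D$ if and only if $g_D$ is $1$ at
  its characteristic vector.
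\end{proof}

The base $-2$ is familiar from evaluations of transition
polynomials~\cite{BHinter}.  The condition that $\nu_D$ satisfies on
lines is, up to sign, one of the axioms for valuations of near
polygons~\cite{DV}.  Balanced functions on $\Omega$ also underlie the
work of Krotov and Potapov on ternary bitrades~\cite{KP}.

A non-empty subset $G$ of a face $F$ is \emph{thick} if it meets no
line in exactly one point.  The support of a non-zero balanced
function $f$ is thick.  So is the \emph{core} of $f$, the set of
points at which $f$ has its least $2$-adic valuation.  The
intersection of a thick set with a face is empty or thick.  We say
that $G$ \emph{avoids} the pin $(e,a)$ if no $x\in G$ has $x_e=a$.  A
thick set avoids at most one of the three pins with a given
coordinate.  If it avoids $(e,a)$, then it is invariant under
exchanging the other two values of $e$.

\begin{lemma}\label{lem:minimal}
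  Let $G_1,\ldots,G_r$ be thick subsets of a face $F$, and let $F'$ be
  minimal among the faces in $F$ that meet them all.  Then every pin
  of $F'$ is avoided by some $G_i\cap F'$.  In particular, any two
  thick subsets of $F$ intersect.
\end{lemma}

\begin{proof}
  A pin avoided by none of these sets would give a smaller face that
  meets them all.  Two thick sets cannot avoid all three pins with a
  given coordinate, so if $r=2$, then $F'$ is a single point.
\end{proof}

\section{Perturbations}\label{sec:perturb}

Throughout this section, $g$ is a fixed integer-valued tight function
on $\Omega$.  A \emph{perturbation} on a face $F$ is a non-zero
function $p$ on $F$ for which $g+p$ is tight on $F$.  Perturbations
are balanced, and the restriction of one to a smaller face is zero or
a perturbation.  For a set $R$ of pins of $F$, let $\PP(F,R)$ be the
set of perturbations on $F$ that vanish at every pin in $R$.  When $R$
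is large, these resemble the relaxation of a circuit-hyperplane in a
matroid.  We shall show that they constrain one another severely.

\begin{lemma}\label{lem:values}
  Suppose that a perturbation $p$ vanishes at some pin and that
  $p(x)\neq0$.  Then, for a unique power $c$ of $-2$, either
  \[
    p(x)=3c \text{ and } g(x)\in\{-2c,c\},\qquad\text{or}\qquad
    p(x)=-3c \text{ and } g(x)\in\{c,4c\}.
  \]
\end{lemma}

\begin{proof}
  The point $x$ lies on a line with a point at which $g$ and $g+p$
  have the same value, say $b$.  So $g(x)$ and $g(x)+p(x)$ are
  distinct members of $\{-b/2,b,-2b\}$.  They therefore form a set
  $\{c,-2c\}$ or $\{c,4c\}$, and the four cases give the stated
  alternatives.  The equation $|p(x)|=3|c|$ determines $c$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
  For each $\rho\geq1$ there is a positive integer $N(\rho)$, not
  depending on $E$ or $g$, with the following property.  Let $p$ be a
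  perturbation on a face $F$ whose set of free coordinates is $L$.
  Suppose that, for each $e\in L$, the function $p$ vanishes at a pin
  $(e,a_e)$, and let $b_e\neq a_e$.  Let $K$ be the set of $x\in F$
  with $x_e\neq b_e$ for all $e\in L$.  If
  $\max_K|g|\leq\rho\min_K|g|$, then $|L|<N(\rho)$.
\end{lemma}

\begin{proof}
  We may assume that $L\neq\emptyset$.  Relabel so that $a_e=2$ and
  $b_e=1$ for all $e\in L$.  For $A\subseteq L$ and $i\in\{1,2\}$, let
  $x_i(A)\in F$ have value $i$ on $A$ and $0$ on $L-A$.  Thus $K$
  consists of the points $x_2(A)$.  For some power $c$ of $-2$, the
  values $p(x_1(A))$ alternate between $3c$ and $-3c$ according to the
  parity of $|A|$.  Call $A$ \emph{raised} if $g(x_1(A))/c$ is the
  larger of the two numbers allowed by Lemma~\ref{lem:values}.

  Suppose that a subcube of $2^L$ of dimension $\ell\geq1$ contains
  $s$ raised sets.  The sum of $g(x_1(A))/c$ over this subcube is
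  $3s-2^{\ell-1}$.  By~\eqref{eq:sum}, its absolute value is a power
  of two.  Hence $s\neq2$ when $\ell=1$, and $s\neq3$ when $\ell=3$.

  Choose $r$ with $2^{r-1}-6>4\rho$.  By Ramsey's theorem, if $|L|$ is
  large enough, then there is an $r$-subset $L'$ of $L$ such that
  whether a subset of $L'$ is raised depends only on its size.
  Suppose that a size $j$ with $1\leq j\leq r-1$ is raised.  The case
  $\ell=1$ shows that $j-1$ and $j+1$ are not.  The case $\ell=3$ then
  shows that $j+2$ is raised if $j+2\leq r$, and that $j-2$ is raised
  if $j\geq2$.  It follows that the number $s$ of raised subsets of
  $L'$ is either $2^{r-1}$ or at most two.  In both cases
  \[
    |g(x_2(L'))|=|3s-2^{r-1}|\,|c|>4\rho|c|
    \geq\rho\,|g(x_2(\emptyset))|,
  \]
  contrary to the hypothesis.
\end{proof}

Now let $Y$ be a set of $k$ pins of $F$.  We relabel so that they all
have value $0$, and we identify them with their coordinates.  The pair
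$(F,Y)$ is \emph{deep} if
\[
  |g(z)|\leq 2^{k-8}\qquad\text{for all } z\in F_Y.
\]
This property passes to smaller faces in which the coordinates of $Y$
are free.  Put $Q=\{1,2\}^Y$.  For $z\in F_Y$ and $\sigma\in Q$, let
$z^\sigma$ be obtained from $z$ by giving the coordinates in $Y$ the
values $\sigma$.  For $p\in\PP(F,Y)$, define
$\hat p(z)=p(z^{\mathbf 1})$, where $\mathbf 1=(1,\ldots,1)$.  Then
$\hat p$ is a non-zero balanced function on $F_Y$, and
$p(z^\sigma)=\pm\hat p(z)$ according to the parity of the number of
$2$s in $\sigma$.

Suppose that $(F,Y)$ is deep and $\hat p(z)\neq0$.  By
Lemma~\ref{lem:values}, there is a power $c=c(z)$ of $-2$, and the two
parity classes of $Q$ can be named $Q^+(z)$ and $Q^-(z)$, so that
\begin{equation}\label{eq:classes}
\begin{aligned}
  p(z^\sigma)&=3c, & g(z^\sigma)&\in\{-2c,c\} &&\text{for }\sigma\in Q^+(z),\\
  p(z^\sigma)&=-3c, & g(z^\sigma)&\in\{c,4c\} &&\text{for }\sigma\in Q^-(z).
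\end{aligned}
\end{equation}
Let $\lambda(z)$ be the proportion of $\sigma\in Q^+(z)$ with
$g(z^\sigma)=c$, and let $\eta(z)$ be the proportion of
$\sigma\in Q^-(z)$ with $g(z^\sigma)=4c$.  We call $z$ \emph{heavy} if
$\lambda(z)=0$, and \emph{light} if $\eta(z)=0$.  Part (ii) of the
next lemma shows that none of this depends on the choice of $p$.

\begin{lemma}\label{lem:deep}
  Let $(F,Y)$ be deep, let $p,p'\in\PP(F,Y)$, and suppose that
  $\hat p(z)\neq0$.
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item We have $|\lambda(z)+\eta(z)-\frac13|<\frac1{100}$.  In
    particular, $z$ is not both heavy and light.
  \item Either $\hat p'(z)=0$ or $\hat p'(z)=\hat p(z)$.
  \item If $\hat p'(z)\neq0$, and $\{z,z',z''\}$ is a line in $F_Y$
    with $\hat p'(z')=\hat p(z'')=0$, then $z$ is heavy and $z'$ and
    $z''$ are light.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:sum} and~\eqref{eq:classes},
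  \[
    |g(z)|=\Bigl|\sum_{\sigma\in Q}g(z^\sigma)\Bigr|
    =2^{k-1}|c|\,\bigl|3\lambda(z)+3\eta(z)-1\bigr|.
  \]
  As $g$ is integer-valued, $|c|\geq1/2$.  Statement (i) now follows
  from depth.

  Suppose that $\hat p'(z)$ is neither $0$ nor $\hat p(z)$.  For each
  $\sigma$, the two-element sets to which $p$ and $p'$ confine
  $g(z^\sigma)$ are different, so they share just one element.  These
  sets depend only on the parity class of $\sigma$, and hence so does
  $g(z^\sigma)$.  Thus $\lambda(z),\eta(z)\in\{0,1\}$, contrary to
  (i).

  In (iii) we have $\hat p(z')=\hat p'(z'')=-\hat p(z)$, by (ii).  So
  $Q^-(z')=Q^-(z'')=Q^+(z)$, and all three points have the same $c$.
  For $\sigma$ in this class, the values of $g$ at $z^\sigma$,
  $(z')^\sigma$ and $(z'')^\sigma$ lie in $\{-2c,c\}$, $\{c,4c\}$ and
  $\{c,4c\}$ respectively.  They sum to zero, so they are $-2c$, $c$
  and $c$.
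\end{proof}

Two perturbations on the same face \emph{disagree} at a coordinate $e$
if they vanish at different pins with coordinate $e$.

\begin{lemma}\label{lem:disagree}
  Let $(F,Y)$ be deep, and let $V$ be the set of free coordinates of
  $F_Y$.  Suppose that $p_1,p_2\in\PP(F,Y)$ disagree at every
  coordinate in $V$.  Relabel so that $p_i$ vanishes at $(v,3-i)$ for
  all $v\in V$, and let $z_i(A)\in F_Y$ have value $i$ on $A$ and $0$
  on $V-A$.  Then
  \begin{enumerate}[label=\emph{(\roman*)}]
  \item $|V|\leq4$, and
  \item if $|V|=3$, then $z_1(V)$ and $z_2(V)$ are not both light.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $z=z_1(\emptyset)=z_2(\emptyset)$ and $c=c(z)$.  We have
  $\hat p_i(z_i(A))=(-1)^{|A|}\hat p_1(z)\neq0$.  For a given
  $\sigma\in Q$, write $u_i(A)=g(z_i(A)^\sigma)/c$.
  By~\eqref{eq:sum},
  \begin{equation}\label{eq:zeta}
    u_{3-i}(A)=(-1)^{|A|}\sum_{B\subseteq A}u_i(B).
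  \end{equation}
  If $\sigma\in Q^-(z)$, then $u_i(A)$ lies in $\{1,4\}$ for even
  $|A|$ and in $\{-2,1\}$ for odd $|A|$.  If $\sigma\in Q^+(z)$, then
  the two cases are exchanged.

  Call $\sigma\in Q^-(z)$ \emph{low} if $u_1(\emptyset)=1$.  By
  Lemma~\ref{lem:deep}(i), more than half of the members of $Q^-(z)$
  are low.  Let $\sigma$ be low.  For each $v\in V$ we have
  $u_1(\{v\})+u_2(\{v\})=-1$, so exactly one of these two numbers is
  $-2$.  Put $V_i=\{v:u_i(\{v\})=-2\}$.  If $B$ is a $2$-subset of
  $V_i$, then~\eqref{eq:zeta} gives $u_{3-i}(B)=u_i(B)-3$, and so
  $u_i(B)=4$.  If $A$ were a $3$-subset of $V_i$, then we would have
  \[
    u_{3-i}(A)=-(1-6+12+u_i(A))\in\{-8,-5\},
  \]
  which is impossible.  Hence $|V_1|,|V_2|\leq2$, and (i) follows.

  Now let $|V|=3$.  For each low $\sigma$, one of $V_1$ and $V_2$ has
  two elements, so $u_i(B)=4$ for some $i$ and some $2$-set $B$.
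  Summing over $i\in\{1,2\}$ and the three $2$-sets $B$, we get
  \begin{equation}\label{eq:half}
    \sum_{i,B}\eta(z_i(B))>\tfrac12.
  \end{equation}
  Suppose that $z_1(V)$ and $z_2(V)$ are light, and take
  $\sigma\in Q^+(z)$.  By Lemma~\ref{lem:deep}(iii), the point $z$ is
  heavy and the points $z_i(\{v\})$ are light.  So
  $u_i(\emptyset)=-2$ and $u_i(\{v\})=u_i(V)=1$ for both $i$.  Taking
  $A=V$ in~\eqref{eq:zeta} gives $\sum_Bu_i(B)=-3$.  Thus, for each
  $i$, exactly one $2$-set $B$ has $u_i(B)=1$.  Consequently
  $\sum_{i,B}\lambda(z_i(B))=2$.  Lemma~\ref{lem:deep}(i) now gives
  $\sum_{i,B}\eta(z_i(B))<6/100$, contrary to~\eqref{eq:half}.
\end{proof}

The next lemma is the heart of the proof.  It excludes one
configuration of three perturbations, and in
Section~\ref{sec:count} we shall find that configuration whenever $g$
is hard to determine.

\begin{lemma}\label{lem:key}
  Let $(F,Y)$ be deep.  Suppose that the free coordinates of $F_Y$ are
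  $w,s_1,s_2,s_3$ and the members of a further set $V$.  Let
  $p_1,p_2,h\in\PP(F,Y)$ be such that
  \begin{enumerate}[label=\emph{(\alph*)}]
  \item $p_1$ and $p_2$ vanish at $(w,0)$, $(s_1,0)$, $(s_2,0)$ and
    $(s_3,0)$,
  \item $p_i$ vanishes at $(v,3-i)$ for all $v\in V$, and
  \item $h$ vanishes at $(w,2)$.
  \end{enumerate}
  Then the core of $\hat h$ contains no point $z$ such that
  $z_{s_1}=z_{s_2}=z_{s_3}=0$ and $z_t=0$ for some $t\in V$.
\end{lemma}

\begin{proof}
  Suppose that $z$ and $t$ exist.  Since the core is thick and avoids
  $(w,2)$, we may assume that $z_w=1$ and that $z_v\in\{0,1\}$ for all
  $v\in V$.  Put $A_0=\{v\in V:z_v=1\}$, so that $t\notin A_0$.

  For $j\in\{1,2\}$, $\xi\in\{1,2\}^3$ and $A\subseteq V$, let
  $z_i(j,\xi,A)\in F_Y$ have value $j$ at $w$, values $\xi$ at
  $(s_1,s_2,s_3)$, value $i$ on $A$ and value $0$ on $V-A$.  By
  Lemma~\ref{lem:deep}(ii),
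  \[
    \hat p_i(z_i(1,\xi,A))=(-1)^{|A|}\gamma(\xi)
    \quad\text{and}\quad
    \hat h(z_i(1,\xi,A))=(-1)^{|A|}\gamma(\xi)\,T_i(\xi,A),
  \]
  where $T_i(\xi,A)\in\{0,1\}$, and where $\gamma(\xi)\neq0$ does not
  depend on $i$ and changes sign whenever one entry of $\xi$ changes.
  By~\eqref{eq:sum}, $\hat h(z)$ is a sum of
  $\sum_\xi T_1(\xi,A_0)$ terms, each of which is, up to sign, a value
  of $\hat h$ of absolute value $|\gamma|$.  As $z$ is in the core,
  \begin{equation}\label{eq:odd}
    \sum_\xi T_1(\xi,A_0)\ \text{ is odd.}
  \end{equation}
  We shall contradict this.

  If $T_i(\xi,A)=1$, then Lemma~\ref{lem:deep}(iii), applied to $h$
  and $p_i$ on a line with free coordinate $w$, shows that
  \begin{equation}\label{eq:heavylight}
    z_i(1,\xi,A)\text{ is heavy and } z_i(2,\xi,A)\text{ is light.}
  \end{equation}
  The same lemma, applied to $p_1$ and $p_2$, shows that every
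  $z_i(j,\xi,\emptyset)$ is heavy and every $z_i(j,\xi,\{v\})$ is
  light.  Hence $T_i(\xi,A)=0$ whenever $|A|\leq1$, and so
  $|A_0|\geq2$.  Lemma~\ref{lem:disagree}(i) gives $|V|\leq4$.  As
  $t\notin A_0$, the set $A_0$ lies in a $3$-subset of $V$.  Fixing
  any other coordinate of $V$ at $0$, we may assume that $|V|=3$.

  Applying~\eqref{eq:sum} to $\hat h$ gives
  $T_2(\xi,A)=\sum_{B\subseteq A}(-1)^{|B|}T_1(\xi,B)$.  So
  $T_1(\xi,B)=T_2(\xi,B)$ for every $2$-set $B$, and
  \[
    T_1(\xi,V)+T_2(\xi,V)=\sum_{|B|=2}T_1(\xi,B).
  \]
  By~\eqref{eq:heavylight} and Lemma~\ref{lem:disagree}(ii), the left
  side is at most one.  Thus each $\xi$ is of one of two kinds.  It is
  \emph{empty} if all the numbers $T_i(\xi,A)$ are zero.  Otherwise it
  has a \emph{type} $(B,i)$, where $B$ is the only $2$-set with
  $T_1(\xi,B)=1$ and $i$ is the only index with $T_i(\xi,V)=1$.  We
  call $B$ the \emph{pair} of $\xi$.

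  Regard $\{1,2\}^3\times2^V$ as a six-dimensional cube.  We claim
  that
  \begin{equation}\label{eq:corner}
    \text{no four-dimensional subcube has exactly one point with }
    T_i=1.
  \end{equation}
  If one did, consider the face in which its four coordinates, $w$,
  and the coordinates in $Y$ are free.  On this face $h$ and $p_i$ are
  non-zero.  For each of the four coordinates, $T_i$ is zero on one
  half of the subcube, so~\eqref{eq:sum} shows that $h$ vanishes at
  the corresponding pin, which is not the pin at which $p_i$ vanishes.
  Hence $h$ and $p_i$ disagree at these four coordinates and at $w$,
  contrary to Lemma~\ref{lem:disagree}(i).

  Suppose that $\xi$ has type $(B,i)$ and is adjacent to an empty
  $\xi'$.  Then $\{\xi,\xi'\}\times2^V$ violates~\eqref{eq:corner} for
  $T_{3-i}$.  By~\eqref{eq:odd}, it follows that no $\xi$ is empty.
  Next let $\Sigma$ be a square, that is, a two-dimensional subcube of
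  $\{1,2\}^3$.  Applying~\eqref{eq:corner} to $\Sigma\times2^B$ shows
  that no pair $B$ occurs exactly once in $\Sigma$.  So either one
  pair occurs four times, or two pairs occur twice each.  This
  contradicts~\eqref{eq:odd} if $|A_0|=2$.  Hence $A_0=V$.

  Call an edge of $\{1,2\}^3$ \emph{mixed} if its ends have different
  pairs.  Opposite edges of a square are both mixed or both unmixed,
  so the same holds for all four edges in a given direction.  Two of
  the three directions behave alike, and they split $\{1,2\}^3$ into
  two squares.  By~\eqref{eq:odd}, one of these squares, $\Sigma$,
  contains an odd number of points whose type has index $1$, and its
  edges are either all unmixed or all mixed.

  Suppose first that they are unmixed, so that all points of $\Sigma$
  have the same pair $V-\{v\}$.  Some index $i$ occurs exactly once in
  $\Sigma$.  Then $\Sigma\times\{A\subseteq V:v\in A\}$
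  violates~\eqref{eq:corner}.

  Suppose instead that they are mixed.  We may write
  $V=\{v_1,v_2,v_3\}$ so that one diagonal of $\Sigma$ has types
  $(\{v_1,v_2\},1)$ and $(\{v_1,v_2\},2)$, while the other has the
  type $(\{v_1,v_3\},i)$ twice.  Define balanced functions on
  $\{0,1,2\}$ by listing their values:
  \[
    \delta=(0,1,-1),\qquad\theta_1=(1,-1,0),\qquad\theta_2=(1,0,-1).
  \]
  Let $y_1,y_2,y_3$ denote the values of $v_1,v_2,v_3$.  If $\xi$ has
  type $(\{v_1,v_2\},j)$, then on the face with $w=1$ and
  $(s_1,s_2,s_3)=\xi$ we have
  $\hat h=\gamma(\xi)\delta(y_1)\delta(y_2)\theta_j(y_3)$, since both
  sides are balanced and they agree on $\{0,1\}^V$.  A similar formula
  holds for the other pair.  Now set the two coordinates that vary in
  $\Sigma$ to $0$.  By~\eqref{eq:sum}, on the resulting face
  \[
    \hat h=\pm\gamma\,\delta(y_1)\bigl(\delta(y_2)(\theta_1+\theta_2)(y_3)
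    -2\delta(y_3)\theta_i(y_2)\bigr).
  \]
  At $(y_1,y_2,y_3)=(1,i,3-i)$ this has absolute value $3|\gamma|$.
  But by Lemma~\ref{lem:values}, both $|\gamma|$ and every non-zero
  value of $|\hat h|$ are three times a power of two.  This
  contradiction completes the proof.
\end{proof}

\section{Determining sets and counting}\label{sec:count}

Keep $g$ as in Section~\ref{sec:perturb}, and put $m=|E|+1$.  Let
$\tau(F,R)$ be the least size of a subset of $F$ that meets the
support of every member of $\PP(F,R)$.  Thus $\tau(\Omega,\emptyset)$
is the least number of points needed to distinguish $g$ from all other
tight functions.  If $\pi$ is a pin of $F_R$, then each member of
$\PP(F,R)$ either vanishes at $\pi$ or has a non-zero restriction to
$F_{\{\pi\}}$.  Therefore
\begin{equation}\label{eq:recursion}
  \tau(F,R)\leq\tau(F_{\{\pi\}},R)+\tau(F,R\cup\{\pi\}).
\end{equation}
If $F_R$ is a single point, then all members of $\PP(F,R)$ have the
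same support, so $\tau(F,R)\leq1$.

The recursion~\eqref{eq:recursion} is like the one in the usual proof
of the Sauer--Shelah lemma.  The additional feature is that each
coordinate offers three pins, which lets us keep two thick sets in
play.

\begin{lemma}\label{lem:descent}
  Suppose that $j\geq1$ and $\tau(F,R)>m^j$, and let $G$ and $H$ be
  thick subsets of $F_R$.  Then there are a face $F'\subseteq F$ that
  meets $G$ and $H$ and has $R$ as a set of pins, and a free
  coordinate $e$ of $F'_R$, such that
  \[
    \tau(F',R\cup\{(e,a)\})>m^{j-1}
  \]
  for every pin $(e,a)$ that is avoided by neither $G\cap F'$ nor
  $H\cap F'$.
\end{lemma}

\begin{proof}
  Otherwise we can fix the free coordinates of $F_R$ one at a time, so
  that the face always meets $G$ and $H$, and so that the last term
  in~\eqref{eq:recursion} is at most $m^{j-1}$ at each step.  This
  gives $\tau(F,R)\leq1+|E|\,m^{j-1}\leq m^j$.
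\end{proof}

We call the pins $(e,a)$ in the conclusion \emph{available}.  There is
always at least one.  There are at least two if $G=H$, or if
$H\cap F'$ avoids no pin with coordinate $e$.

\begin{theorem}\label{thm:determine}
  There is an absolute constant $C$ with the following property.  For
  every finite set $E$ and every tight function $g$ on $\{0,1,2\}^E$,
  there is a set of at most $(|E|+1)^C$ points on which no other tight
  function agrees with $g$.
\end{theorem}

\begin{proof}
  With $N$ as in Lemma~\ref{lem:ramsey}, put
  \[
    N_1=N(4^5),\quad N_2=N(4^{N_1+4}),\quad
    k=3N_2+N_1+12,\quad C=k+N_1+4.
  \]
  Multiplying by a power of $-2$, we may assume that $g$ is
  integer-valued and that its core is $G=\{x:g(x)=1\}$.  Suppose that
  $\tau(\Omega,\emptyset)>m^C$.

  We construct a sequence of pairs $(F,R)$, starting from
  $(\Omega,\emptyset)$.  In each \emph{step} we apply
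  Lemma~\ref{lem:descent}, replace $F$ by $F'$, add an available pin
  to $R$, and relabel so that this pin has value $0$.  The thick sets
  used in a step are always intersected with the current $F_R$, and
  the choice of an available pin keeps these intersections non-empty.
  We shall apply the lemma at most $C$ times, so its hypothesis on
  $\tau$ always holds, and every available pin gives a non-empty set
  of perturbations.

  First take $k$ steps using $G$ as both thick sets, and let $Y$ be
  the set of pins obtained.  Take one more such step, and call its
  coordinate $w$.  Two pins with coordinate $w$ are available.
  Relabel them as $(w,0)$ and $(w,2)$, add the first to $R$, and
  choose
  \[
    h\in\PP(F,Y\cup\{(w,2)\}).
  \]
  Let $H$ be the core of $\hat h$.  This set avoids $(w,2)$, so it
  meets $F_R$.  By Lemma~\ref{lem:values}, there is a single power $c$
  of $-2$ with $|c|\leq|g(y^{\mathbf1})|\leq4|c|$ for all $y\in H$.
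  Consequently, if every point of a set $K$ differs in at most $\ell$
  coordinates from some $y^{\mathbf1}$ with $y\in H$, then
  \begin{equation}\label{eq:ratio}
    \max\nolimits_K|g|\leq4^{\ell+1}\min\nolimits_K|g|.
  \end{equation}
  All later steps use $G$ and $H$.  Take three of them, and call their
  coordinates $s_1$, $s_2$ and $s_3$.

  For $z\in F_R$, let $z^+$ be obtained by changing every coordinate
  of $R$ to $1$.  If $p\in\PP(F,R)$, then
  $\{z\in F_R:p(z^+)\neq0\}$ is thick.

  Call a further application of Lemma~\ref{lem:descent} \emph{forced}
  if $H\cap F'_R$ avoids a pin with the coordinate $e$ that the lemma
  produces.  Continue taking steps for as long as the applications are
  forced, and let $W$ be the set of their coordinates.  For each
  $e\in W$, the avoided pin is $(e,b_e)$ for some $b_e\neq0$.

  We claim that $|W|<N_1$.  Suppose that $|W|$ reaches $N_1$, and take
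  $p\in\PP(F,R)$.  By Lemma~\ref{lem:minimal}, there is a
  $z\in H\cap F_R$ with $p(z^+)\neq0$.  If we change the coordinates
  $e\in W$ of $z$ to any values other than $b_e$, then the result is
  still in $H$.  To see this, change them in the reverse of the order
  in which they were chosen.  Now apply Lemma~\ref{lem:ramsey} to $p$
  on the face through $z^+$ whose free coordinates are those in $W$.
  Its set $K$ satisfies~\eqref{eq:ratio} with $\ell=4$, as only $w$,
  $s_1$, $s_2$ and $s_3$ need to be changed.  This gives $|W|<N_1$,
  and the claim follows.

  So we reach an application that is not forced.  Let $F$ now denote
  the face that it produces, and let $t$ be its coordinate; we do not
  add a pin to $R$.  Two pins with coordinate $t$ are available, and
  we relabel them as $(t,1)$ and $(t,2)$.  For $i\in\{1,2\}$, choose
  \[
    p_i\in\PP(F,R\cup\{(t,3-i)\}).
  \]
  Let $\Phi$ be the face of $F_R$ on which $t$ has value $0$.  The
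  following four subsets of $\Phi$ are thick: the sets
  $P_i=\{z\in\Phi:p_i(z^+)\neq0\}$, the set $H\cap\Phi$, and the set
  $G'$ of points that lie in $G$ once $t$ is changed to $1$.  Let
  $\Phi'$ be a minimal face in $\Phi$ that meets all four.

  We next bound the dimension of $\Phi'$.  By Lemma~\ref{lem:minimal},
  at each free coordinate of $\Phi'$, two of $P_1\cap\Phi'$,
  $P_2\cap\Phi'$ and $H\cap\Phi'$ avoid different pins.  Fix two of
  these three sets, one of them being $P_i\cap\Phi'$.  Let $L$ be the
  set of free coordinates of $\Phi'$ at which they avoid different
  pins, and let $z$ be a common point.  Apply Lemma~\ref{lem:ramsey}
  to $p_i$ on the face through $z^+$ whose free coordinates are those
  in $L$, taking $(e,b_e)$ to be the pin avoided by the second set.
  If the second set comes from $H$, then $K$
  satisfies~\eqref{eq:ratio} with $\ell=|R-Y|\leq N_1+3$.  If it comes
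  from $P_{3-i}$, then $|p_{3-i}|$ is a non-zero constant on $K$, so
  $\max_K|g|\leq4\min_K|g|$ by Lemma~\ref{lem:values}.  In either case
  $|L|<N_2$.  Hence $\Phi'$ has fewer than $3N_2$ free coordinates.

  Let $F^*$ be obtained from $\Phi'$ by freeing $t$ and the
  coordinates of $R$.  The face $F^*_Y$ has at most $3N_2+N_1+4=k-8$
  free coordinates, and it contains a point of $G$.  Therefore
  $|g|\leq2^{k-8}$ on $F^*_Y$; that is, $(F^*,Y)$ is deep.

  Finally, let $\Phi''$ be a minimal face in $\Phi'$ that meets $P_1$,
  $P_2$ and $H$, and let $V$ consist of $t$ and the free coordinates
  of $\Phi''$.  By Lemma~\ref{lem:minimal}, the sets $P_1\cap\Phi''$
  and $P_2\cap\Phi''$ avoid different pins at every free coordinate of
  $\Phi''$.  Take a point of $H\cap\Phi''$.  As $H$ is thick, we can
  change its coordinates in $W$, one at a time, to non-zero values
  without leaving $H$.  Call the result $z$, and consider the face
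  through $z$ whose free coordinates are those in
  $Y\cup\{w,s_1,s_2,s_3\}\cup V$.  This face lies in $F^*$, so it is
  deep with respect to $Y$.  On it, $p_1$, $p_2$ and $h$ are non-zero,
  and $p_1$ and $p_2$ disagree at every coordinate in $V$.  After
  relabelling the coordinates in $V-\{t\}$, the hypotheses of
  Lemma~\ref{lem:key} hold.  But $z$ is in the core of $\hat h$, and
  $z_{s_1}=z_{s_2}=z_{s_3}=z_t=0$.  This contradicts
  Lemma~\ref{lem:key}.
\end{proof}

\begin{theorem}\label{thm:count}
  Let $v_n$ be the number of vf-safe delta-matroids with ground set
  $\{1,\ldots,n\}$, and let $C$ be as in Theorem~\ref{thm:determine}.
  Then
  \[
    n^2-O(n\log n)\leq\log_2v_n\leq(n+1)^{C+2}.
  \]
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:encode} and Theorem~\ref{thm:determine}, a vf-safe
  delta-matroid $D$ is determined by a set of at most $(n+1)^C$ pairs
  $(x,\nu_D(x))$.  As $0\leq\nu_D(x)\leq n$, there are $3^n(n+1)$
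  possible pairs.  The upper bound follows, since
  $3^n(n+1)+1\leq2^{(n+1)^2}$.

  For the lower bound, let $n$ be large and put
  $r=\lceil\log_2n\rceil$.  Set aside elements $e_0,\ldots,e_r$, and
  give the remaining elements $i$ distinct binary strings
  $(b_1(i),\ldots,b_r(i))$.  Let $\omega$ generate $\GF(4)^\times$.
  Consider the Hermitian matrices $A$ with zero diagonal in which
  $A_{e_0i}=1$ and $A_{e_\ell i}=\omega^{b_\ell(i)}$ for all remaining
  $i$ and $1\leq\ell\leq r$, and in which the entries between
  set-aside elements are zero.  There are $4^{\binom{n-r-1}{2}}$ of
  these.

  For distinct remaining elements $i$ and $j$, choose $\ell$ with
  $b_\ell(i)\neq b_\ell(j)$.  The principal minors on $\{e_0,i,j\}$
  and $\{e_\ell,i,j\}$ are the traces to $\GF(2)$ of $A_{ij}$ and of
  $\omega^{b_\ell(i)-b_\ell(j)}A_{ij}$.  These two traces determine
  $A_{ij}$, and they can be read from $D(A)$.  So the delta-matroids
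  $D(A)$ are distinct.  They are vf-safe by~\cite{BHquat}.
\end{proof}

It is natural to ask whether $\log_2v_n=(1+o(1))n^2$, and even whether
almost all vf-safe delta-matroids are Hermitian.  Our method does not
answer either question.

\section{Representability and multimatroids}\label{sec:consequences}

If every vf-safe delta-matroid were Hermitian, then
Theorem~\ref{thm:count} would follow by counting matrices.  We show
that this is not the case.  Put $S_3=(\{a,b,c\},\{\emptyset,\{a,b,c\}\})$.
A \emph{$3$-minor} of a set system is obtained by deletions,
contractions, and operations of the form $(S+e)/e$.  We use the
following result of Bonin, Chun and Noble~\cite[Theorem~4.4]{BCN}.

\begin{theorem}\label{thm:BCN}
  The vf-safe delta-matroids are exactly the proper set systems in
  which no $3$-minor is isomorphic to a twisted dual of $S_3$.
\end{theorem}

For an integer-valued tight function $g$, let $S(g)$ be the set system
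whose feasible sets are those at whose characteristic vectors $g$ is
$1$.

\begin{lemma}\label{lem:converse}
  If $g$ is an integer-valued tight function that takes the value $1$,
  then $S(g)$ is a vf-safe delta-matroid.
\end{lemma}

\begin{proof}
  Reducing~\eqref{eq:sum} modulo two shows that $g(x)=1$ if and only
  if $S(g)$ has an odd number of feasible sets $X$ with
  $X_1\subseteq X\subseteq X_1\cup X_2$.  Hence $S(g)$ is proper.
  Twisting on $e$ corresponds to exchanging the values $0$ and $1$ of
  $e$, and loop complementation to exchanging $1$ and $2$.
  By~\cite[Lemmas~3.2 and~3.3]{BCN}, this parity description also
  shows that every $3$-minor of $S(g)$ is $S(g')$ for the restriction
  $g'$ of $g$ to some face.

  By Theorem~\ref{thm:BCN}, it therefore suffices to show that no
  integer-valued tight function $g'$ on $\{0,1,2\}^3$ has
  $S(g')=S_3$.  Such a function would be $1$ at $000$ and $111$, and
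  so $-2$ at the six other points of $\{0,1\}^3$.
  Then~\eqref{eq:sum} would give $g'(222)=10$, which is not a power of
  $-2$.
\end{proof}

The example comes from the extended ternary Golay code
$\mathcal G\subseteq\GF(3)^{12}$.  This linear code has minimum
distance six, and deleting any coordinate gives a perfect code of
minimum distance five~\cite{MS}.  The property of $\mathcal G$ that we
use also lies behind the near hexagon that Shult and
Yanushka~\cite{SY} built from its cosets.

\begin{proposition}\label{prop:golay}
  Let $D$ be the set system on twelve elements in which a set is
  feasible if and only if its characteristic vector is at distance
  three from $\mathcal G$.  Then $D$ is a vf-safe delta-matroid that
  is not Hermitian.
\end{proposition}

\begin{proof}
  Let $d(x)$ be the distance from $x$ to $\mathcal G$, and consider a
  line with free coordinate $e$.  Ignoring $e$, one codeword is at
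  distance $j\leq2$ from this line, and all others are at distance at
  least $5-j\geq j+1$.  So the values of $d$ on the line are $j$,
  $j+1$ and $j+1$.  Hence $g=(-2)^{3-d}$ is tight and integer-valued,
  and $D=S(g)$.  Every $3$-set is feasible, and no smaller set is.  By
  Lemma~\ref{lem:converse}, $D$ is a vf-safe delta-matroid.

  Suppose that $D$ is Hermitian, and let $B$ be a $3$-set.  Principal
  pivots preserve Hermitian matrices over $\GF(4)$ and realize the
  twists on feasible sets~\cite{BHquat}, so $D*B=D(A)$ for such a
  matrix $A$.  No non-empty subset of $B$ is feasible in $D*B$, and so
  $A[B,B]=0$.  If $I\subseteq B$ and $J\subseteq E-B$ have the same
  size, then $I\cup J$ is feasible in $D*B$, and so $A[I,J]$ is
  non-singular.  Thus any two rows of $A[B,E-B]$ have nine non-zero
  entries each, with nine distinct ratios.  This is impossible over
  $\GF(4)$.
\end{proof}

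We turn to multimatroids~\cite{Bou97,Bou01}.  Take $n$ disjoint sets
of size $q$, called \emph{skew classes}.  A \emph{$q$-matroid} is a
rank function on their partial transversals with two properties.  It
gives a matroid on every transversal, and for each partial transversal
$X$ and each skew class disjoint from $X$, at most one element of that
class can be added to $X$ without raising the rank.  The $q$-matroid
is \emph{tight} if there is exactly one such element whenever
$|X|=n-1$.  Let $t_q(n)$ be the number of tight $q$-matroids on $n$
given skew classes.

\begin{corollary}\label{cor:multi}
  Fix $q\geq2$.  As $n\to\infty$,
  \[
    \log\log t_q(n)=
    \begin{cases}
      \Theta(\log n) & \text{if } q=3,\\
      \Theta(n) & \text{if } q\neq3.
    \end{cases}
  \]
\end{corollary}

\begin{proof}
  Tight $3$-matroids correspond to vf-safe
  delta-matroids~\cite[Section~5]{BHinter}, so the case $q=3$ is
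  Theorem~\ref{thm:count}.  For every $q$, a $q$-matroid is determined
  by its independent sets, so $t_q(n)\leq2^{(q+1)^n}$.  Tight
  $2$-matroids correspond to even delta-matroids~\cite{Bou01}, for
  which the lower bound is in~\cite{FMN}.

  Let $q\geq4$.  The graph of an $(n-1)$-ary quasigroup of order $q$
  is a set of transversals such that each partial transversal of size
  $n-1$ lies in exactly one of them.  Declaring these to be the only
  dependent sets gives a tight $q$-matroid.  Potapov and
  Krotov~\cite{PK06,PK11} showed that there are $2^{2^{\Omega(n)}}$
  such quasigroups.
\end{proof}

Our last consequence is algorithmic.  It concerns the number of
queries only, and makes no claim about running time.  The proof is the
halving argument used by Heged\H{u}s~\cite{Heg} in learning theory.

\begin{corollary}\label{cor:oracle}
  An unknown vf-safe delta-matroid $D$ on $n$ elements can be
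  identified using $n^{O(1)}$ adaptive queries, each asking for the
  size of a smallest feasible set in a specified twisted dual of $D$.
\end{corollary}

\begin{proof}
  Each value of $g_D$ costs one query.  Keep the list of vf-safe
  delta-matroids $D'$ that are consistent with the answers so far, and
  let $f(x)$ be a most frequent value of $g_{D'}(x)$ on this list.  If
  $f$ is not tight, then query a line on which its sum is non-zero.
  If $f$ is tight, then query the set of points given for $f$ by
  Theorem~\ref{thm:determine}.

  If every answer agrees with $f$, then we are in the second case and
  $g_D=f$.  Otherwise at least half of the list is discarded.  By
  Theorem~\ref{thm:count}, there are at most $(n+1)^{C+2}+1$ rounds,
  and each uses polynomially many queries.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} J.~E. Bonin, C.~Chun and S.~D. Noble, The excluded
  3-minors for vf-safe delta-matroids, \emph{Adv. in Appl. Math.} 126
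  (2021), 101909; arXiv:1807.01376.

\bibitem{Bou87} A.~Bouchet, Greedy algorithm and symmetric matroids,
  \emph{Math. Programming} 38 (1987), 147--159.

\bibitem{Bou97} A.~Bouchet, Multimatroids I. Coverings by independent
  sets, \emph{SIAM J. Discrete Math.} 10 (1997), 626--646.

\bibitem{Bou01} A.~Bouchet, Multimatroids III. Tightness and
  fundamental graphs, \emph{European J. Combin.} 22 (2001), 657--677.

\bibitem{BHgroup} R.~Brijder and H.~J. Hoogeboom, The group structure
  of pivot and loop complementation on graphs and set systems,
  \emph{European J. Combin.} 32 (2011), 1353--1367.

\bibitem{BHnull} R.~Brijder and H.~J. Hoogeboom, Nullity and loop
  complementation for delta-matroids, \emph{SIAM J. Discrete Math.} 27
  (2013), 492--506.

\bibitem{BHinter} R.~Brijder and H.~J. Hoogeboom, Interlace
  polynomials for multimatroids and delta-matroids, \emph{European J.
  Combin.} 40 (2014), 142--167.

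\bibitem{BHquat} R.~Brijder and H.~J. Hoogeboom, Quaternary bicycle
  matroids and the Penrose polynomial for delta-matroids,
  arXiv:1210.7718.

\bibitem{CMNR} C.~Chun, I.~Moffatt, S.~D. Noble and R.~Rueckriemen, On
  the interplay between embedded graphs and delta-matroids,
  \emph{Proc. Lond. Math. Soc.} 118 (2019), 675--700.

\bibitem{DV} B.~De Bruyn and P.~Vandecasteele, Valuations of near
  polygons, \emph{Glasgow Math. J.} 47 (2005), 347--361.

\bibitem{FMN} D.~Funk, D.~Mayhew and S.~D. Noble, How many
  delta-matroids are there?, \emph{European J. Combin.} 69 (2018),
  149--158.

\bibitem{Heg} T.~Heged\H{u}s, Generalized teaching dimensions and the
  query complexity of learning, \emph{Proc. 8th Annual Conference on
  Computational Learning Theory} (1995), 108--117.

\bibitem{KP} D.~S. Krotov and V.~N. Potapov, On the cardinality
  spectrum and the number of Latin bitrades of order 3, \emph{Probl.
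  Inf. Transm.} 55 (2019), 343--365.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory
  of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{Nelson} P.~Nelson, Almost all matroids are nonrepresentable,
  \emph{Bull. Lond. Math. Soc.} 50 (2018), 245--248.

\bibitem{PK06} V.~N. Potapov and D.~S. Krotov, Asymptotics for the
  number of $n$-quasigroups of order 4, \emph{Siberian Math. J.} 47
  (2006), 720--731.

\bibitem{PK11} V.~N. Potapov and D.~S. Krotov, On the number of
  $n$-ary quasigroups of finite order, \emph{Discrete Math. Appl.} 21
  (2011), 575--585.

\bibitem{SY} E.~Shult and A.~Yanushka, Near $n$-gons and line systems,
  \emph{Geom. Dedicata} 9 (1980), 1--72.

\end{thebibliography}

\end{document}
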